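# Primitive divisors of elliptic divisibility sequences, uniformly in twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every term of an elliptic divisibility sequence has a primitive divisor once its index exceeds an effective bound. The bound depends only on the degree of the ground field and, polynomially, on the height of the $j$-invariant. This settles the uniform Zsigmondy conjecture in every family of twists, and for all CM curves over $\mathbf Q$. We also prove the uniform Baker–Ih–Rumely theorem for elliptic curves without complex multiplication.

## 1. Introduction

Let $E$ be an elliptic curve over a number field $K$ of degree $d$, with invariant $j$, and put $h=\max\{1,h(j)\}$. Let $P\in E(K)$ be a non-torsion point. Let $D_n$ be the denominator ideal of $x(nP)$, computed at each prime on an equation minimal at that prime. A *primitive divisor* of $D_n$ is a prime dividing $D_n$ and no earlier term.

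For the multiplicative group, Schinzel [Sc] and Stewart [St] proved that primitive divisors exist beyond an index depending only on the degree. The *uniform Zsigmondy conjecture* predicts that $D_n$ has a primitive divisor beyond an index depending only on $K$ (see [EMW, V2]).

### Previous results

- Silverman [S1] and Cheon–Hahn [CH] proved that each sequence has only finitely many terms without a primitive divisor.
- Verzobio [V2] gave an effective bound independent of $P$. It is exponential in the logarithmic height of the equation, so it is unbounded on every family of twists.
- Ingram–Silverman [IS] bounded the *number* of exceptional indices over $\mathbf Q$ for integral $j$, and in general under $abc$. They also treated twists for each *fixed* index.
- For $y^2=x^3+kx$, uniform bounds are known under conditions on $n$ or on $x(P)$ [EMW, I1, VY, V1]. Prime indices remained open for general $P$, even on the congruent number curves.
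- For the weaker question of whether $nP$ is integral, Ingram [I2] obtained a bound uniform in twists, but with one possible exceptional $n$ for each $P$.

### New results

**Theorem 1.** *There is an effectively computable absolute constant $C$ such that $D_n$ has a primitive divisor whenever*
$$n>C\,(d^6h^5+2^dd^2h).$$

So one bound serves for all twists of a curve, over all fields of a given degree. For CM curves over $\mathbf Q$, including the congruent number and Mordell curves, the bound is absolute.

**Theorem 2.** *Consider isomorphism classes of pairs $(E,P)$ over $\mathbf Q$, with $P$ non-torsion and $E$ in one of these families:*

- *(a) the quadratic twists of any fixed curve, with $n_0=3$;*
- *(b) the curves $y^2=x^3+kx$, with $n_0=4$;*
- *(c) the curves $y^2=x^3+k$, with $n_0=5$.*

*Outside a finite, effectively computable set of pairs, every $D_n$ with $n\ge n_0$ has a primitive divisor.*

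Part (a) removes Ingram's exceptional multiple. Part (b) proves the conjecture of Voutier–Yabuta [VY, Remark 1.5] up to finitely many pairs.

Let $\mathcal S$ be a finite set of rational primes, such that $E$ has good reduction at all primes not above $\mathcal S$. A torsion point $\xi\in E(\overline K)$ is *$\mathcal S$-integral relative to $P$* if no conjugate of $\xi$ is congruent to $P$ at any such prime.

**Theorem 3.** *The order of such a point $\xi$ is effectively bounded in terms of $d$, $h$ and $\mathcal S$ alone.*

Baker–Ih–Rumely [BIR] proved finiteness for fixed $P$. Yap [Y] proved uniformity in $P$ for CM curves, but for other curves had to allow exceptional Galois orbits.

Theorem 1 still depends on $h(j)$. We do not prove the uniform Zsigmondy conjecture for all curves at once.

### Method

We use the idea of Bosser–Surroca [BS]: bound local heights by linear forms in elliptic logarithms, keep the dependence on the field explicit, and sum over the places. A point on a twist is a point of bounded degree on a fixed curve, so uniformity in the field gives uniformity in the twist.

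The local bound must be compared with $n^2\hat h(P)$ while $\hat h(P)$ is arbitrarily large. It therefore has to be *linear* in $\hat h(P)$. David's estimate [D], used in [BS], is not. Its refinement [DH] still loses a power of $\log\hat h(P)$.

Fix an embedding $K\subset\mathbf C$. Write $E(\mathbf C)=\mathbf C/\Lambda$, where $\Lambda=\mathbf Z+\mathbf Z\tau$ and $\tau$ is in the standard fundamental domain. Let $\|z\|$ be the distance from $z$ to $\Lambda$.

**Theorem 4.** *If $u\in\mathbf C$ represents $P$, then for all $n\ge1$,*
$$\log\|nu\|^{-1}\ll d^8(h+\log n)^8\,(\hat h(P)+1).$$

Implied constants are absolute and effective unless stated otherwise.

Estimates linear in $\hat h(P)$ are available from Ably–Gaudron [AG] for CM curves, and from Gaudron [G] in general, with an unspecified dependence on the curve. Gaudron's theorem could replace Theorem 4 in the qualitative statements for fixed $j$, although to our knowledge those consequences have not been drawn. The new feature of Theorem 4 is that it is also polynomial in $h(j)$.

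Its proof follows Baker's method. The use of formal group parameters to avoid factorials goes back to Chudnovsky and is central in [DH, G]. Degenerate subgroups are treated as in Philippon–Waldschmidt [PW].

## 2. Local heights

Heights are absolute and logarithmic. The absolute values $|\cdot|_v$ extend the usual ones on $\mathbf Q$, and $w_v=[K_v:\mathbf Q_v]/d$. Let $\lambda_v$ be the Néron functions, normalized as in [S3, Ch. VI]. They are independent of the equation and of the ground field, and $\hat h(R)=\sum_vw_v\lambda_v(R)$ for $R\ne O$.

**Finite places.** For a $v$-integral equation of discriminant $\Delta$, Tate's inequality [S4, Thm 4.1] states that
$$-\tfrac1{24}\log^+|j|_v\le\lambda_v(R)-\tfrac12\log^+|x(R)|_v\le\tfrac1{12}\log|\Delta|_v^{-1}.\tag{1}$$
Equality holds on the right if $R$ has nonsingular reduction.

Let $v$ have residue characteristic $p$, ramification index $e$ and residue degree $f$. Let $E_1(K_v)$ be the kernel of reduction of a minimal equation. The component group has order at most $\max\{4,-\operatorname{ord}_vj\}$, so
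$$[E(K_v):E_1(K_v)]\ll dh\,p^f.\tag{2}$$

**Infinite places.** Put $\nu=\operatorname{Im}\tau$. Then $2\pi\nu=\log^+|j|+O(1)$, so $\nu\ll dh$. Define
$$\theta(z)=\frac{\sin\pi z}{\pi}\prod_{k\ge1}\frac{(1-e^{2\pi i(k\tau+z)})(1-e^{2\pi i(k\tau-z)})}{(1-e^{2\pi ik\tau})^2}.$$
The product formula for the Néron function [S3, VI.3.4] reads
$$\lambda(z)=-\log|\theta(z)|+\pi(\operatorname{Im}z)^2/\nu+c_\tau,\qquad c_\tau=\pi\nu/6+O(1).\tag{3}$$
For $|\operatorname{Im}z|\le\nu/2$ we have $|\theta(z)|\asymp|\sin\pi z|$. Since $\lambda$ is periodic, it follows that
$$\lambda(z)=\log^+\|z\|^{-1}+O(\nu).\tag{4}$$

By (1) and (4), the negative parts of the $\lambda_v(R)$ have weighted sum $O(h)$. This gives Liouville's inequality at every place:
$$\lambda_v(R)\le d\,(\hat h(R)+O(h)).\tag{5}$$

The next two lemmas use the positivity method of Elkies, Hindry–Silverman [HS] and Baker–Petsche [BP]. Bounds of the shape of Lemma 6 are due to Masser [M]. We include proofs to fix the dependence on $d$ and $h$.

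For finite $v$, pass to an extension where the reduction is good or split multiplicative. Let $i_v=\frac12\log^+|x|_v$ on a minimal equation there, with $i_v(O)=\infty$. This function is Galois invariant, and the sets $\{i_v>t\}$, $t\ge0$, are subgroups. By [S3, VI.4],
$$\lambda_v(R)=i_v(R)+\tfrac12\mathbf B_2(r_v(R))\log^+|j|_v,\tag{6}$$
where $r_v:E(\overline K_v)\to\mathbf R/\mathbf Z$ is a homomorphism and $\mathbf B_2$ is the periodic Bernoulli function.

**Lemma 5.** *Let $0<\delta\le1/10$, and let $\mathcal S$ be any finite set of rational primes. There are even positive semidefinite functions $\lambda_v^*$ on $E(\overline K_v)$, almost all zero, such that:*

1. *$\sum_vw_v\lambda_v^*(O)\ll h+|\mathcal S|+\log\delta^{-1}$.*
2. *For infinite $v$, $\lambda_v^*\le\lambda_v+4\delta^2$, and $\lambda_v^*(z)\ge\lambda_v(z)$ if $\|z\|\ge2\delta$.*
3. *For finite $v$, $\lambda_v^*\le\lambda_v$. Equality holds where $i_v=0$. If $v$ lies above $\mathcal S$, it holds where $i_v\le1$.*

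*Proof.* For finite $v$, take the second term of (6), and add $\min\{i_v,1\}$ if $v$ lies above $\mathcal S$. The function $\mathbf B_2$ has nonnegative Fourier coefficients, and $\min\{i_v,1\}$ is an integral of indicator functions of subgroups. So both terms are positive semidefinite.

For infinite $v$, let $\rho$ be the uniform probability measure on $|z|=\delta$, and put $\lambda^*=\lambda*\rho*\rho$. The Green function $\lambda$ has nonnegative Fourier coefficients, and those of $\rho$ are real. So the continuous function $\lambda^*$ is positive semidefinite. Jensen's formula and (3) give
$$(\lambda*\rho)(z)=\lambda(z)-\log^+(\delta/\|z\|)+\pi\delta^2/(2\nu).$$
Applying this twice gives property 2. Together with (4), it gives $\lambda^*(0)\le\log\delta^{-1}+O(\nu)$, and property 1 follows. ∎

**Lemma 6.** *A non-torsion point $R\in E(K)$ satisfies $\hat h(R)\gg d^{-3}(h+\log d)^{-2}$. A torsion point of $E(K)$ has order $\ll d(h+\log d)$.*

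*Proof.* Fix an infinite place $v_0$. If $z=r_1+r_2\tau$ with $|r_i|\le\eta\le1/12$, then (3) gives
$$\lambda_{v_0}(z)\ge\log\eta^{-1}+\pi\nu/12-\log\nu-O(1).$$
This is at least $1$ for a suitable absolute $\eta$.

Let $N\ge2$ and $M=N\lceil1/\eta\rceil^2$. Suppose that $O,R,\dots,MR$ are distinct. By pigeonhole, $N$ of them, say $R_1,\dots,R_N$, satisfy $\lambda_{v_0}(R_i-R_k)\ge1$ for $i\ne k$. At the other places apply Lemma 5 with $\mathcal S=\emptyset$ and $\delta=1/(10N)$. Summing over the places and over $i\ne k$ gives
$$N^2M^2\hat h(R)\ge N(N-1)/d-O\big(N(h+\log N)\big).$$
Take $N$ to be a large absolute multiple of $d(h+\log d)$, rounded up. The right side is then at least $N^2/(4d)$, and both assertions follow. ∎

## 3. Proof of Theorem 4

Put $H=\hat h(P)+1$.

### 3.1. Reductions and parameters

After an extension of degree at most $6$, we may assume that $E$ is $y^2=x^3+Ax+B$ with $h(1:A:B)\ll h$. Indeed, take $(A,B)=(3j(1728-j),\,2j(1728-j)^2)$, or $(0,1)$ if $j=0$, or $(1,0)$ if $j=1728$. Then $h(1:x(R):y(R))\ll\hat h(R)+h$ for all $R\ne O$ [Z].

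We may also assume that $K=\mathbf Q(A,B,x(P),y(P))$. Monomials of total degree less than $d$ in these generators span $K$. So $K$ has a $\mathbf Q$-basis $\beta_1,\dots,\beta_d$ with $h(1:\beta_1:\dots:\beta_d)\ll d(h+H)$.

Write $x=\omega^{-2}\wp(z)$ and $y=\omega^{-3}\wp'(z)/2$, where $\wp$ belongs to $\Lambda$. Comparing discriminants gives $\big|\log|\omega|\big|\ll dh$.

Choose $u=r_1+r_2\tau$ with $|r_i|\le1/2$. We may assume that $\|nu\|=|nu-a-b\tau|\le1/10$ with $a,b\in\mathbf Z$, so $|a|,|b|\le n$. Dividing by a common factor, we may assume that $\gcd(n,a,b)=1$. Put
$$\varepsilon=|u-(a+b\tau)/n|,\qquad \ell=h+\log n,\qquad S=\lceil c_0d\ell\rceil .$$

We use two large absolute constants: a multiple $\kappa$ of $3$, fixed in §3.5, and then $c_0$. Until the last line of the proof, implied constants may depend on $\kappa$ but not on $c_0$.

If $n<S^2$, the theorem follows from (4) and (5). So assume that $n\ge S^2$.

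Let $p_0,p_1,p_2$ be the projections of $E^3$. Put $\gamma=(P,O,O)$ and
$$V=\{(Q_0,Q_1,Q_2)\in E^3: nQ_0=aQ_1+bQ_2\},\qquad W=\operatorname{Lie}V.$$
Since $\gcd(n,a,b)=1$, the subgroup $V$ is connected. The map $(p_1,p_2):V\to E^2$ has degree $n^2$. The multiples of $\gamma$ are distinct modulo $V$, because $P$ is not torsion.

Define
$$m=\min\Big\{S^2,\ \min_\Gamma\big(\deg p_1|_\Gamma+\deg p_2|_\Gamma\big)\Big\}\ge1,$$
where $\Gamma$ runs over the elliptic subgroups of $V_{\mathbf C}$. Set
$$L_0=24S^3m,\qquad L=\lceil L_0H\rceil,\qquad T=S^2L,\qquad U=ST.$$
Then
$$L_0L^2=24STLm,\qquad L_0S^2H\le T,\qquad dT\ell\le U/c_0,\qquad U\ll S^8H.\tag{7}$$
We suppose that $\varepsilon\le(200\kappa)^{-U}$ and derive a contradiction.

### 3.2. Taylor coefficients

Let $F$ be a polynomial over $K$ in three variables, of degrees at most $L_0,L,L$. Associate to it the rational function
$$\widetilde F=F\big(x(Q_0),1/x(Q_1),1/x(Q_2)\big)$$
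on $E^3$. It is regular at $s\gamma$ for $s\ge1$, and it is nonzero if $F\ne0$.

Let $t=-x/y$ be the formal group parameter, and write $1/x=\chi(t)\in t^2\mathbf Z[A,B][[t]]$. Put $sP=(x_s,y_s)$. If $R$ has parameter $t$, the addition law gives $x(sP+R)=N_s(t)/M_s(t)$, where
$$N_s=(x_s+A\chi)(1+x_s\chi)+2B\chi^2+2y_s\chi/t,\qquad M_s=(1-x_s\chi)^2.$$
With $t_0=[a]t_1\oplus[b]t_2$ in the formal group, define
$$G_s(t_1,t_2)=M_s(t_0)^{L_0}\,F\!\left(\frac{N_s(t_0)}{M_s(t_0)},\ \chi([n]t_1),\ \chi([n]t_2)\right).$$
The order of $G_s$ at the origin equals the order of $\widetilde F$ at $s\gamma$ along $W$. The coefficient $c_{s,k}(F)$ of $t_1^{k_1}t_2^{k_2}$ in $G_s$ is a linear form in the coefficients of $F$.

**Claim.** *For $1\le s\le\kappa S$ and $|k|<2T$, the coefficient vector of $c_{s,k}$ has affine height $O(T\ell)$.*

Put $\mu_v=\max\{1,|A|_v,|B|_v\}$ and $X_v=\max\{1,|x_s|_v,|y_s|_v\}$.

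Let $v$ be finite. The coefficients of $\oplus$, $[n]$ and $\chi$ are isobaric polynomials in $\mathbf Z[A,B]$. On the polydisc of radius $1/\mu_v$, the Gauss norms of $N_s(t_0)$ and $M_s(t_0)$ are therefore at most $\mu_vX_v^2$. Those of $\chi([n]t_i)$ are at most $1$.

Let $v$ be infinite. There is an absolute $r_0\in(0,1)$ such that, for $|t|\le r_0/\mu_v$, the following series converge and satisfy
$$|\chi(t)/t|\le1,\qquad|\log_Et|\le2|t|,\qquad|\exp_Et|\le2|t|.$$
To see this, reduce by weighted homogeneity to $|A|,|B|\le1$. Then apply the implicit function theorem, uniformly in $(A,B)$, to $w=t^3+Atw^2+Bw^3$, where $w=-1/y$. Now $t_0=\exp_E(a\log_Et_1+b\log_Et_2)$, and similarly for $[n]t_i$. So the bounds of the finite case hold, up to a factor $8$, on the polydisc of radius $r_0/(8n\mu_v)$.

By Cauchy's inequality, the height is $\ll|k|(h+\log n)+L_0(s^2H+h)\ll T\ell$. This proves the claim.

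### 3.3. The auxiliary polynomial

Consider the linear system
$$c_{s,k}(F)=0\qquad(1\le s\le S,\ |k|<2T).\tag{8}$$
We show that each $s$ contributes at most $12TLm$ to its rank.

If $m=S^2$, there are only $T(2T+1)\le3TLm$ equations for each $s$.

Otherwise, let $\Gamma$ attain the minimum $m$. The function $x(Q_1)^Lx(Q_2)^L\widetilde F$ is a section of $\mathcal O(2\mathcal D)$, where
$$\mathcal D=L_0\,p_0^*(O)+L\,p_1^*(O)+L\,p_2^*(O).$$
On $\Gamma$ we have $np_0=ap_1+bp_2$, and $\sqrt{\deg}$ satisfies the triangle inequality. Hence $\deg p_0|_\Gamma\le2m$ and $0<2\mathcal D\cdot\Gamma\le6Lm$.

The curve $s\gamma+\Gamma$ has trivial normal bundle in the surface $s\gamma+V$. By Riemann–Roch, vanishing to order $2T$ along this curve, within the surface, imposes at most $2T\cdot6Lm$ conditions over $\mathbf C$. These conditions imply (8) for this $s$.

By (7), the rank of (8) is thus at most $L_0L^2/2$. This is less than half the number of coefficients of $F$.

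We use Siegel's lemma in the following form [BG, §2.9]. A system of $M$ linear equations over $K$, each of height at most $h_1$, in $N\ge2dM$ unknowns, has a nonzero solution in $\mathbf Z^N$ of logarithmic size $O(h_1+\log N)$.

Write the coefficients of $F$ as integer combinations of the $\beta_i$, and apply the lemma to a maximal independent subsystem of (8). We obtain a solution $F\ne0$ whose coefficient vector has affine height $O(T\ell)$.

### 3.4. Extrapolation

We prove that
$$\operatorname{ord}G_s\ge T\qquad(1\le s\le\kappa S).\tag{9}$$

The functions
$$g=\theta^2,\qquad f=\theta^2\wp=\theta'^2-\theta\theta''+\tfrac13\theta'''(0)\theta^2$$
are entire. By (3), (4) and Cauchy's inequality, both are bounded by $\exp O(|z|^2/\nu+\nu)$. Therefore
$$\Phi(z_0,z_1,z_2)=g(z_0)^{L_0}f(z_1)^Lf(z_2)^L\,F\!\left(\frac{\wp(z_0)}{\omega^2},\frac{\omega^2}{\wp(z_1)},\frac{\omega^2}{\wp(z_2)}\right)$$
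is entire. For $|z_i|\ll S\nu$ it satisfies
$$\log|\Phi|\le O(dT\ell+LS^2\nu+Ldh)=O(U/c_0).$$

Put
$$\varphi(z_1,z_2)=\Phi\Big(\frac{az_1+bz_2}n,z_1,z_2\Big),\qquad
\varphi_s(z_1,z_2)=\Phi\Big(su+\frac{az_1+bz_2}n,\ s+z_1,\ s\tau+z_2\Big).$$
For $s\le\kappa S$ and $|z_i|\le1$,
$$|\varphi_s(z_1,z_2)-\varphi(s+z_1,s\tau+z_2)|\le\varepsilon\,e^{O(U/c_0)}.\tag{10}$$
The same bound holds for every Taylor coefficient of this difference.

*Upper bound.* Fix $|k|<T$, and let $\psi(z)=(\partial^k\varphi/k!)(z,\tau z)$. For $s\le S$, let $\psi_s$ be the Taylor polynomial of $\psi$ at $s$, of degree less than $T$. By (8), $\varphi_s$ vanishes to order $2T$. By (10), the coefficients of $\psi_s$ in powers of $z-s$ are at most
$$T(4|\tau|)^T\varepsilon\,e^{O(U/c_0)}=\varepsilon\,e^{O(U/c_0)}.$$

Let $\Pi(z)=\prod_{s=1}^S(z-s)^T$. For an integer $s'$ with $S<s'\le\kappa S$, the residue theorem gives
$$\frac{2\pi i\,\psi(s')}{\Pi(s')}=\oint_{|\zeta|=10\kappa S}\frac{\psi(\zeta)\,d\zeta}{\Pi(\zeta)(\zeta-s')}-\sum_{s=1}^S\oint_{|\zeta-s|=1/2}\frac{\psi_s(\zeta)\,d\zeta}{\Pi(\zeta)(\zeta-s')}.$$
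We have $|\Pi(s')|\le(\kappa S)^U$. On the large circle, $|\Pi|\ge(9\kappa S)^U$. On the small circles,
$$|\Pi|^{1/T}\ge2^{-S}(s-1)!\,(S-s)!\ge(S/22)^S.$$
Hence
$$|\psi(s')|\le\big(9^{-U}+(22\kappa)^U\varepsilon\big)e^{O(U/c_0)}\le9^{-U}e^{O(U/c_0)}.$$
By (10), every Taylor coefficient of $\varphi_{s'}$ of order less than $T$ is at most $9^{-U}e^{O(U/c_0)}$.

*Lower bound.* Suppose that (9) fails for some $s$, necessarily with $s>S$. Choose $k$ with $|k|<T$ minimal such that $c_{s,k}(F)\ne0$. Since $t=\omega z+O(z^2)$, the coefficient of $z_1^{k_1}z_2^{k_2}$ in $\varphi_s$ is
$$g(su)^{L_0}f(s)^Lf(s\tau)^L\,(\omega/n)^{|k|}\,c_{s,k}(F).$$
We bound each factor from below.

- At lattice points, $|f|=|\theta'|^2\ge1$, by (3) and the periodicity of $\lambda$.
- By (3) and (5), $\log|g(su)|\ge-O(dS^2H)$.
- We have $|k|\log|\omega/n|\ge-O(dT\ell)$.
- The nonzero number $c_{s,k}(F)\in K$ has height $O(T\ell)$, so $\log|c_{s,k}(F)|\ge-O(dT\ell)$.

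By (7), the coefficient has absolute value at least $e^{-O(U/c_0)}$. For $c_0$ large this contradicts the upper bound, and (9) follows.

### 3.5. The zero estimate

We use the following case of Philippon's theorem [P, Thm 2.1].

*There is an absolute constant $c_1$ with this property. Let $\Sigma\subset E^3(\mathbf C)$ be finite and contain $0$. Suppose that a form of tridegree $(2L_0,L,L)$, not identically zero on $E^3\subset(\mathbf P^2)^3$, vanishes to order at least $T$ along $W$ on $\Sigma+\Sigma+\Sigma$. Then some connected algebraic subgroup $G'\ne E^3$ satisfies*
$$T^{\varrho}\cdot\#\big((\Sigma+G')/G'\big)\cdot\deg_{\mathcal D}G'\le c_1L_0L^2,\qquad\varrho=\dim W/(W\cap\operatorname{Lie}G').\tag{11}$$

Take $\Sigma=\{s\gamma:0\le s<\kappa S/3\}$. In coordinates $Q_i=(X_i:Y_i:Z_i)$, the addition law shows that
$$(X_0-x(P)Z_0)^{2L_0}X_1^LX_2^L\,\widetilde F(Q_0+P,Q_1,Q_2)$$
is a form of the required tridegree. By (9), it has the required vanishing.

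If $G'\subset V$, then $\Sigma$ has $\kappa S/3$ classes modulo $G'$. Using $L_0L^2=24STLm$, $m\le S^2$ and $n\ge S^2$, we obtain:

| $G'$ | $\varrho$ | lower bound for $\deg_{\mathcal D}G'$ | consequence of (11) |
|---|---|---|---|
| $0$ | 2 | $1$ | $\kappa\le72c_1$ |
| a curve in $V$ | 1 | $Lm$ | $\kappa\le72c_1$ |
| $V$ | 0 | $n^2L^2$ | $\kappa\le72c_1$ |
| a curve not in $V$ | 2 | $L_0$ | $S^4\le c_1$ |
| a surface other than $V$ | 1 | $L_0L$ | $S^2\le c_1$ |

Choose $\kappa>72c_1$, and then $c_0$ large. Every case is impossible. Hence $\log\varepsilon^{-1}<U\log(200\kappa)\ll(d\ell)^8H$, and $\|nu\|\ge\varepsilon$. ∎

## 4. Proof of Theorem 1

For finite $v$, use a minimal equation over $K_v$, with discriminant $\Delta_v$, and put $\epsilon_v(R)=\frac12\log^+|x(R)|_v$. By (1) and (4),
$$\sum_{v\nmid\infty}w_v\epsilon_v(R)\le\hat h(R)+O(h).\tag{12}$$

At an additive place, $12P$ has nonsingular reduction, so $\lambda_v(12P)\ge\frac1{12}\log|\Delta_v|_v^{-1}$. At a multiplicative place, $|\Delta_v|_v^{-1}=|j|_v$. Therefore
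$$\sum_{v\nmid\infty}w_v\log|\Delta_v|_v^{-1}\ll\hat h(P)+h.\tag{13}$$

Suppose that $D_n$ has no primitive divisor and that $n>C\,2^dd^2h$, with $C$ large. We claim that at every finite place,
$$\epsilon_v(nP)\le\log|n|_v^{-1}+\sum_{q\mid n,\ q\text{ prime}}\epsilon_v\big((n/q)P\big).\tag{14}$$

Let $p,e,f$ be as in §2. For $R\in E_1(K_v)$ put $o(R)=\operatorname{ord}_vt(R)\ge1$, so that $\epsilon_v(R)=o(R)(\log p)/e$. The formal group [S2, IV.4.4] gives:

- $o(qR)=o(R)$ if $p\nmid q$;
- $o(pR)=o(R)+e$ if $o(R)>e/(p-1)$;
- $o(pR)\ge p\,o(R)$ otherwise.

To prove (14) we may assume that $nP\in E_1(K_v)$. The order $n_v$ of $P$ modulo $E_1(K_v)$ is then a proper divisor of $n$. If a prime $q\ne p$ divides $n/n_v$, the first rule gives (14). Otherwise $n=p^kn_v$ with $k\ge1$, and the second rule gives (14) unless $o((n/p)P)\le e/(p-1)$.

In that remaining case, the third rule gives $p^{k-1}\le e/(p-1)$. Thus $p^k\le2d$ and $p^f\le(e+1)^f\le2^d$. By (2), $n\ll2^dd^2h$, contrary to our assumption. This proves (14).

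At infinite places, Theorem 4 and (4) give
$$\lambda_v(nP)\le O\big(d^8(h+\log n)^8(\hat h(P)+1)\big).$$
Sum over all places, using (1) and (12)–(14):
$$n^2\hat h(P)\le n^2\hat h(P)\sum_{q\mid n}q^{-2}+O\big(d^8(h+\log n)^8(\hat h(P)+1)\big).$$
The sum of $q^{-2}$ over all primes is less than $1/2$. Dividing by $\hat h(P)$ and applying Lemma 6, we obtain
$$n^2\ll d^{11}(h+\log n)^8(h+\log d)^2.$$
Hence $n\ll d^{11/2}(h+\log d)^5\ll d^6h^5$. ∎

## 5. Proof of Theorem 2

The invariant $j$ is constant in each family. By Theorem 1, only finitely many indices can fail anywhere in the family, and they are effectively bounded. It remains to treat one fixed $n\ge n_0$. For this we use the reduction to a Thue–Mahler equation from [I1, IS].

Fix a member $E_0:y^2=x^3+Ax+B$ of the family, with $A,B\in\mathbf Z$ and discriminant $\Delta_0$. Let $\mu\subset\operatorname{Aut}(E_0)$ be the subgroup of order $w=2,4,6$ in cases (a), (b), (c) respectively. The function $X=x^{w/2}$ is the quotient map by $\mu$.

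Given $(E,P)$, choose a $\overline{\mathbf Q}$-isomorphism $\iota:E\to E_0$ such that $\zeta_\sigma=\sigma(\iota)\iota^{-1}$ lies in $\mu$ for every Galois automorphism $\sigma$. Put $P'=\iota(P)$. Then $X(P')$ is rational, say $r/s$ in lowest terms.

This value determines $(E,P)$. Indeed, two pairs with the same value are isomorphic over $\overline{\mathbf Q}$. The isomorphism is unique, since no nontrivial automorphism fixes $P$, so it is defined over $\mathbf Q$.

Let $\Psi$ be the primitive integral binary form whose roots, all simple, are the values of $X$ at the points of exact order $n$. There are at least $8$, $12$, $24$ such points for $n\ge3,4,5$ respectively. So $\Psi$ has at least three distinct roots. Also $\Psi(r,s)\ne0$, since $P$ is not torsion.

Suppose that a prime $p\nmid6n\Delta_0$ divides $\Psi(r,s)$, and fix a prime of $\overline{\mathbf Q}$ above it. The roots of $\Psi$ are integral there, so $X(P')$ is congruent to one of them. Hence the reduction of $P'$ has exact order $n$.

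For $\sigma$ in the inertia group, $\zeta_\sigma P'=\sigma P'\equiv P'$. A nontrivial element of $\mu$ fixes only points of order at most $2$, or at most $3$ when $w=6$. So $\zeta_\sigma=1$, and $\iota$ is defined over an unramified extension of $\mathbf Q_p$. Thus $E$ has good reduction at $p$, and $P$ has order $n$ modulo $p$. That is, $p$ is a primitive divisor of $D_n$.

If $D_n$ has no primitive divisor, then all prime factors of $\Psi(r,s)$ divide $6n\Delta_0$. A binary form with at least three distinct roots takes nonzero values supported on a given finite set of primes at only finitely many coprime pairs, and these are effectively computable [ST, Ch. 7]. ∎

## 6. Proof of Theorem 3

Here implied constants may depend on $d$, $h$ and $\mathcal S$. Let $\xi$ have large order $n$. Let $Z$ be its Galois orbit over $K$, and put $r=|Z|\le n^2$. Lemma 6, applied over $K(\xi)$, gives $n\ll r^2$.

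Fix an embedding $\overline K\to\overline K_v$ for each $v$. Since $Z$ is a Galois-stable set of torsion points,
$$\hat h(P)=\frac1r\sum_vw_v\sum_{\xi'\in Z}\lambda_v(P-\xi'),\qquad
\sum_vw_v\sum_{\substack{\xi',\xi''\in Z\\ \xi'\ne\xi''}}\lambda_v(\xi'-\xi'')=0.\tag{15}$$

Apply Lemma 5 with $\delta=1/(10n)$, and put $\lambda^*=\sum_vw_v\lambda_v^*$. The second identity gives
$$\sum_{\xi',\xi''\in Z}\lambda^*(\xi'-\xi'')\le r\lambda^*(O)+4r^2\delta^2\ll r\log n.$$
The Cauchy–Schwarz inequality for the positive semidefinite function $\lambda^*$ yields
$$\Big|\frac1r\sum_{\xi'\in Z}\lambda^*(P-\xi')\Big|\ll\frac{\log n}{\sqrt r}.\tag{16}$$

We now compare $\lambda_v$ with $\lambda_v^*$ at the points $P-\xi'$.

*Finite $v$ not above $\mathcal S$.* By hypothesis $i_v(P-\xi')=0$, so the two functions agree.

*Finite $v$ above $\mathcal S$.* A nonzero torsion point has $i_v\le(\log p)/(p-1)<1$, and torsion points of $E_1(K_v)$ have order at most $2e$ [S2, IV.6.1]. Suppose that $i_v(P-\xi')>1$. Then $i_v(\xi'-\sigma\xi')>1$ for all $\sigma\in\operatorname{Gal}(\overline K_v/K_v)$, so $\xi'\in E(K_v)$. By (2), this forces $n\ll1$. So for large $n$ the two functions agree here too.

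*Infinite $v$.* Distinct $n$-torsion points are at least $1/n$ apart. So $\lambda_v(P-\xi')\le\lambda_v^*(P-\xi')$ for all but at most one $\xi'$. For that one, use $\|P-\xi'\|\ge\|nP\|/n$, Theorem 4, and $|\lambda_v^*|\le\lambda_v^*(O)$. These give
$$(\lambda_v-\lambda_v^*)(P-\xi')\le O\big((\log n)^8(\hat h(P)+1)\big).$$

Combining these comparisons with (15) and (16), we obtain
$$\hat h(P)\ll n^{-1/4}(\log n)^8(\hat h(P)+1).$$
Lemma 6 gives $\hat h(P)\gg1$. Therefore $n\ll1$. ∎
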